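\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\NN}{\mathbf{N}}
\newcommand{\kbar}{\overline{k}}
\newcommand{\Ehat}{\widehat{E}}
\newcommand{\hhat}{\hat{h}}
\newcommand{\Hhat}{\widehat{H}}
\newcommand{\NT}{\mathrm{NT}}
\newcommand{\sep}{\mathrm{sep}}
\newcommand{\pair}[2]{\langle #1,#2 \rangle}
\newcommand{\pos}[1]{\left\langle #1 \right\rangle}
\newcommand{\power}[2]{#1[\![ #2 ]\!]}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[equation]{Remark}

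\begin{document}

\title[Non-degeneracy of heights in characteristic~$p$]{A short proof
of the non-degeneracy of canonical heights in characteristic~$p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be an elliptic curve over $k=\FF_q(t)$, $q$ odd, which is
ordinary at a finite place~$v$ and at~$\infty$, and let $K/k$ be a
finite Galois extension.  Papanikolas proved that, under certain local
and global hypotheses, the $v$-adic height pairing of two points
of~$E(K)$ is non-trivial whenever their N\'eron-Tate pairing is
non-zero.  We give a short proof in which the Kummer theory of the
original is replaced by the computation of one commutator.  The proof
needs neither the surjectivity of the Galois action on the $p$-adic
Tate module nor any restriction on the ramification of~$K/k$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

The purpose of this paper is to give a short proof of the main theorem
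of Papanikolas~\cite[\S8]{pap00}, on the non-degeneracy of canonical
heights with values in a completion of a function field.  These
heights are the characteristic~$p$ counterparts of the $p$-adic
heights of~\cite{maztat83,MTT86,schn82}, and their non-degeneracy has
applications to universal norms~\cite{pap02}.

The following notation is in force throughout.  Let $q$ be a power of
an odd prime~$p$, let $k=\FF_q(t)$, and write $\deg=-\ord_\infty$
on~$k_\infty^\times$.  We fix a finite place~$v$ of~$k$, and the
letter~$u$ stands for either $v$ or~$\infty$.  Let $\OO_u$ be the
valuation ring of the completion~$k_u$, and $\CC_u$ the completion of
an algebraic closure~$\kbar_u$.  Groups of $1$-units are denoted
by~$U^1$.

Let $K/k$ be a Galois extension of degree~$d$ with group~$G$.  A
place~$w$ of~$K$ has completion~$K_w$, residue field~$\FF_w$ and
normalized valuation~$\ord_w$.  We fix an algebraic closure
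$\kbar\supset K$ and $k$-embeddings of it in $\kbar_v$
and~$\kbar_\infty$.  Then $K_u=Kk_u$ is the completion of~$K$ at one
of the places above~$u$.  Finally, $E/k$ is an elliptic curve with
\emph{ordinary reduction} at $v$ and at~$\infty$, that is, with good
ordinary or multiplicative reduction there.

In Sections~\ref{sec:local} and~\ref{sec:can} we recall the definition
of the height~$\Hhat_u$ on~$E(K)$ and of its associated pairing.  In
Section~\ref{sec:nondeg} we prove that
$$
   \pair{P}{Q}_{\NT}\neq 0 \quad\Longrightarrow\quad \pair{P}{Q}_v\neq 1,
$$
provided that at each place of~$K$ above $v$ or~$\infty$ the reduction
is either nonsplit multiplicative, or good without rational points of
order~$p$ (Theorem~\ref{thm:main}).  The theorem in~\cite{pap00}
assumes in addition that $\Gal(K^{\sep}\!/K)$ maps onto the
automorphism group of the $p$-adic Tate module, and that $E$ has good
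reduction at~$u$ if $u$ ramifies in~$K$.  We use neither assumption,
and Section~\ref{sec:exmp} gives an example in which the first fails.

The plan of comparing $\Hhat_v$ with $\Hhat_\infty$ modulo $p^N$-th
powers is due to Papanikolas~\cite[\S7]{pap00}.  Up to such powers,
each height is an algebraic expression in certain division points.  It
is therefore enough to find one Galois automorphism which carries the
division points belonging to~$v$ to those belonging to~$\infty$, and
this is the main difficulty.  In~\cite[\S8]{pap00} it is resolved by
determining the Galois groups of Kummer extensions for the
Verschiebung, through an analogue of Bashmakov's
theorem~\cite{bash72}, followed by a case analysis in an elementary
divisor basis.  We know of no other proof in the literature.

Our contribution is to write the automorphism down
(Proposition~\ref{prop:comm}).  An element of the decomposition group
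at~$u$ acts on the $p^N$-th division points of~$P$ as a homothety,
centered at the point belonging to~$u$.  The commutator of two
homotheties is a translation along the line through their centers, and
a power of it takes one center to the other.  Homotheties are a
familiar tool in Kummer theory, where they are used to kill
cohomology (see~\cite[Ch.~V]{lang}), but here no Galois group or
cohomology group has to be determined.  We also read off the required
congruence for the sigma function from its functional equation, so the
infinite product of~\cite[\S4]{pap00} is not needed.

From~\cite{pap00} we assume only the construction of the heights.
Lemmas~\ref{lem:deg} and~\ref{lem:div} and
Proposition~\ref{prop:power} are forms of steps in \S\S6--7 of that
paper, and they are proved here in full.

\section{Local heights and the sigma function} \label{sec:local}

By weak approximation, $E/k$ has a Weierstrass equation which is
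minimal at both $v$ and~$\infty$.  We fix one, with invariant
differential~$\omega$, discriminant~$\Delta$ and formal parameter
$z=-x/y$.  As the reduction at~$u$ is semistable, the equation stays
minimal over all finite extensions of~$k_u$.

For each place~$w$ of~$K$ choose a minimal equation at~$w$, using the
fixed one if $w$ lies above $v$ or~$\infty$.  Let $x_w$, $z_w$,
$\Delta_w$ be its $x$-coordinate, parameter and discriminant, and put
$\beta_w=(\omega/dz_w)(O)$, so that $\Delta_w=\beta_w^{12}\Delta$.  If
$P\in E(K)\setminus\{O\}$ has non-singular reduction at every place,
define the integers
$$
   n_w(P)=\tfrac12\max\{0,-\ord_w x_w(P)\}+\ord_w\beta_w .
$$
The N\'eron-Tate height $\hhat(P)=\frac12\pair{P}{P}_{\NT}$ is then
given by
\begin{equation} \label{eqn:NT}
   d\,\hhat(P)=\sum_w\,[\FF_w:\FF_q]\,n_w(P).
\end{equation}
This is the standard decomposition into local heights
(see~\cite[Ch.~VI]{sil2} or~\cite[\S8]{shioda}), with the usual term
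$\frac1{12}\ord_w\Delta_w$ changed to $\ord_w\beta_w$ by the product
formula for~$\Delta$.  Recall that $\hhat$ vanishes only on the
torsion of~$E(K)$.

Let $\Ehat_u\subset E(\kbar_u)$ be the kernel of reduction, which $z$
identifies with the maximal ideal of the valuation ring of~$\kbar_u$.
In characteristic~$p$ the series $[p](z)$ involves only powers
of~$z^p$, and ordinary reduction means that the coefficient of~$z^p$
is a unit.  Iterating, we have for $m=p^N$
\begin{equation} \label{eqn:mult}
   [m](z)=V(z^m),\qquad V(Z)\in\OO_u^\times Z+Z^2\power{\OO_u}{Z}.
\end{equation}
The series $V$ has a compositional inverse over~$\OO_u$, so
multiplication by~$m$ is a bijection of~$\Ehat_u$.  Also, $E$ is an
ordinary curve, so the group $E[m]$ of $m$-torsion points
in~$E(\kbar)$ is cyclic of order~$m$.

For $m\geq1$ the division polynomial $f_m\in k(E)$ is the function
with divisor $[m]^*(O)-m^2(O)$ for which $z^{m^2}f_m/(z\circ[m])$
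takes the value~$1$ at~$O$.  Note that it does not depend on~$u$.

\begin{thm}[Mazur-Tate {\cite[\S3]{maztat91}}] \label{thm:MT}
There is a unique power series $\sigma_u\in z+z^2\power{\OO_u}{z}$
such that
$$
   \sigma_u(mR)=\sigma_u(R)^{m^2}f_m(R)
$$
for all $m\geq1$ and all non-zero $R\in\Ehat_u$.
\end{thm}

This series is the sigma function of $(E,\omega)$ over every finite
extension of~$k_u$.  For $p>3$, another construction is given by
Blakestad and Grant~\cite{blagra}.

\section{Canonical heights} \label{sec:can}

Let $M\subset E(K)$ consist of the points which have non-singular
reduction at all places of~$K$ and reduce to~$O$ at all places above
$v$ and~$\infty$.  It is a $G$-stable subgroup of finite index,
contained in both $\Ehat_v$ and~$\Ehat_\infty$.  For non-zero $P\in M$,
let $D(P)\in k^\times$ generate the norm to~$\FF_q[t]$ of the
fractional ideal $\prod_{w\nmid\infty}\mathfrak{p}_w^{\,n_w(P)}$.  Set
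$\Theta_u(O)=1$ and
\begin{equation} \label{eqn:Theta}
   \Theta_u(P)
   =\frac{D(P)}{\prod_{w\mid u}\NN^{K_w}_{k_u}\sigma_u(P)}
   =\frac{D(P)}{\prod_{\tau\in G}\sigma_u(\tau P)}\ \in k_u^\times .
\end{equation}
The two denominators agree because $K/k$ is Galois and $\sigma_u$ has
coefficients in~$k_u$.  For $w\mid u$ we have
\begin{equation} \label{eqn:ord}
   \ord_w\sigma_u(P)=\ord_w z(P)=n_w(P).
\end{equation}
In particular, $\Theta_v(P)$ is a unit.

A uniformizer $\pi_u$ of~$k_u$ gives a decomposition
$\CC_u^\times=\overline{\FF}_q^{\times}\times\pi_u^{\QQ}U^1(\CC_u)$.
The second factor is uniquely divisible, and we write
$c\mapsto\pos{c}_u$ for the projection onto it.  The \emph{canonical
height} $\Hhat_u$ is the quadratic form on~$E(K)$, with values in this
factor, for which
\begin{equation} \label{eqn:H}
   \Hhat_u(P)^d=\pos{\Theta_u(P)}_u^2\qquad(P\in M).
\end{equation}
This is the definition of~\cite[\S5]{pap00}, with the idele norm
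written out.  (The form is quadratic because $\sigma_u$ and the $n_w$
obey parallelogram laws with the same correction $x(Q)-x(P)$, whose
norm cancels in~\eqref{eqn:Theta}.)  The associated bilinear pairing
is normalized by $\pair{P}{P}_u=\Hhat_u(P)$.

\begin{lem} \label{lem:deg}
For $P\in M$ we have $\deg\Theta_\infty(P)=d\,\hhat(P)$.
\end{lem}

\begin{proof}
Assume $P\neq O$.  The degree of $D(P)$ is the contribution of the
finite places to~\eqref{eqn:NT}.  For $w\mid\infty$, the degree of
$\NN^{K_w}_{k_\infty}\sigma_\infty(P)^{-1}$ is
$[\FF_w:\FF_q]\,n_w(P)$ by~\eqref{eqn:ord}.
\end{proof}

\section{Non-degeneracy at finite places} \label{sec:nondeg}

We now come to the main theorem.

\begin{thm} \label{thm:main}
Suppose that $E/k$ has ordinary reduction at $v$ and~$\infty$, and
that $K/k$ is finite and Galois.  At each place $w$ of~$K$ above $v$
or~$\infty$, suppose that the reduction is either nonsplit
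multiplicative, or good with no $\FF_w$-rational point of order~$p$.
Let $P$, $Q\in E(K)$.
\begin{enumerate}
\item[(a)] If $P$ has infinite order, then $\Hhat_v(P)\neq1$.
\item[(b)] If $\pair{P}{Q}_v=1$, then $\pair{P}{Q}_{\NT}=0$.
\end{enumerate}
\end{thm}

We keep these hypotheses for the rest of the section and fix a power
$m=p^N$, $N\geq1$.  For $P\in M$, let $s_u(P)$ be the unique point
of~$\Ehat_u$ with $m\,s_u(P)=P$.  Being a division point of~$P$, it
lies in~$E(\kbar)$.  We need two local lemmas.

\begin{lem} \label{lem:div}
For non-zero $P\in M$, the point $s_u(P)$ is fixed by
$\Aut(\kbar_u/K_u)$, and
$$
   \sigma_u(P)\in f_m(s_u(P))\cdot(K_u^\times)^m .
$$
\end{lem}

\begin{proof}
Put $R=s_u(P)$.  By~\eqref{eqn:mult}, $z(R)^m=V^{-1}(z(P))\in K_u$.
Thus $R$ is defined over the complete field $K_u^{1/m}$, which is
fixed by $\Aut(\kbar_u/K_u)$, and $\sigma_u(R)^m\in K_u^\times$.
Theorem~\ref{thm:MT} gives
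$\sigma_u(P)=(\sigma_u(R)^m)^m f_m(R)$.
\end{proof}

\begin{lem} \label{lem:tors}
The group $\Aut(\kbar_u/K_u)$ acts non-trivially on~$E[p]$.
\end{lem}

\begin{proof}
Otherwise $E$ has a point of order~$p$ over a finite purely
inseparable extension $L$ of~$K_u$.  The residue field of~$L$ is that
of~$K_u$, so the reduced curve is unchanged.  Consider the usual
filtration $E(L)\supset E_0(L)\supset E_1(L)$.  The reduction being
good or nonsplit, $E(L)/E_0(L)$ has order at most~$2$
\cite[\S IV.9]{sil2}.  The order of $E_0(L)/E_1(L)$ is prime to~$p$:
this is assumed in the good case, and in the nonsplit case the order
is one more than that of the residue field.  Finally
$E_1(L)\subset\Ehat_u$ has no $p$-torsion.  Since $p$ is odd, $E(L)$
has no point of order~$p$, a contradiction.
\end{proof}

The next proposition is the key step.

\begin{prop} \label{prop:comm}
There is a $\gamma\in\Aut(\kbar/K)$ such that
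$\gamma s_v(P)=s_\infty(P)$ for all $P\in M$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:tors}, choose $\phi\in\Aut(\kbar_v/K_v)$ and
$\psi\in\Aut(\kbar_\infty/K_\infty)$ acting non-trivially on~$E[p]$,
and restrict both to~$\kbar$.  They act on the cyclic group $E[m]$ by
units $a$, $b\in\ZZ/m\ZZ$, neither congruent to~$1$ modulo~$p$.  Hence
$c=(a-1)(1-b)$ is a unit.

Given $P\in M$, put $T=s_\infty(P)-s_v(P)\in E[m]$ and
$$
   R_j=s_v(P)+jT\qquad(j\in\ZZ/m\ZZ).
$$
By Lemma~\ref{lem:div}, $\phi$ fixes $R_0=s_v(P)$ and $\psi$ fixes
$R_1=s_\infty(P)$.  So $\phi R_j=R_{aj}$ and $\psi R_j=R_{1+b(j-1)}$,
whence
$$
   \phi\psi R_j=R_{abj+a(1-b)},\qquad \psi\phi R_j=R_{abj+(1-b)} .
$$
The commutator $\delta=(\phi\psi)(\psi\phi)^{-1}$ therefore sends
every $R_i$ to~$R_{i+c}$.  If $n$ is an integer with
$nc\equiv1\pmod m$, then $\gamma=\delta^n$ sends $R_0$ to~$R_1$, and
$\gamma$ does not depend on~$P$.
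\end{proof}

\begin{prop} \label{prop:power}
Let $\theta_u=\prod_{i=1}^r\Theta_u(P_i)^{e_i}$, where $P_i\in M$ and
$e_i\in\ZZ$.  If $\theta_v$ is an $m$-th power in~$k_v$, then
$\theta_\infty$ is an $m$-th power in~$k_\infty$.
\end{prop}

\begin{proof}
We may assume that all $P_i\neq O$.  Define
$$
   \xi_u=\prod_{i=1}^r\left(
   \frac{D(P_i)}{\prod_{\tau\in G}f_m(s_u(\tau P_i))}\right)^{e_i}
   \in\kbar^\times .
$$
Then $\theta_u\in\xi_u\cdot(K_u^\times)^m$ by Lemma~\ref{lem:div}, and
$\gamma\xi_v=\xi_\infty$ by Proposition~\ref{prop:comm}.

If $\theta_v$ is an $m$-th power, then $\xi_v=\eta^m$ for some
$\eta\in K_v\cap\kbar$.  This $\eta$ is separable over~$K$.  Indeed, a
function field in one variable over a finite field has just one
inseparable extension of degree~$p$, so any finite inseparable
extension of~$K$ contains~$K^{1/p}$; but a uniformizer of~$K_v$ chosen
in~$K$ has no $p$-th root in~$K_v$.  It follows that $\gamma\eta$ is
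separable over~$K$, and $\theta_\infty=(\lambda\cdot\gamma\eta)^m$ for
some $\lambda\in K_\infty$.  The element $\lambda\cdot\gamma\eta$ is
both separable and purely inseparable over~$k_\infty$, so it lies
in~$k_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (a) is the case $P=Q$ of~(b).  For (b), we replace $P$ and $Q$ by
non-zero multiples lying in~$M$, and put
$\theta_u=\Theta_u(P+Q)/\Theta_u(P-Q)$.  By~\eqref{eqn:H},
$$
   \pos{\theta_v}_v^2=\pair{P}{Q}_v^{4d}=1 .
$$
Thus $\theta_v$ lies in the finite field of constants of~$k_v$, and so
it is a $p^N$-th power in~$k_v$ for every~$N$.  By
Proposition~\ref{prop:power}, $\theta_\infty$ is a $p^N$-th power
in~$k_\infty$ for every~$N$, which forces $\deg\theta_\infty=0$.  But
by Lemma~\ref{lem:deg},
\[
   \deg\theta_\infty=d\bigl(\hhat(P+Q)-\hhat(P-Q)\bigr)
   =2d\,\pair{P}{Q}_{\NT}. \qedhere
\]
\end{proof}

\begin{rmk}
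Applied with a single~$N$, the argument gives the finer statement
noted in~\cite[\S8]{pap00}: if $P$, $Q\in M$ and $p^N$ does not divide
$2d\,\pair{P}{Q}_{\NT}$, then $\pair{P}{Q}_v^d$ is not a $p^N$-th
power in~$k_v$.
\end{rmk}

The corollaries in~\cite[\S8]{pap00} follow as well, together with a
statement about determinants of the kind asked for there.  Let $W$ be
the $\QQ_p$-vector space $U^1(k_v)\otimes_{\ZZ_p}\QQ_p$.  We regard it
as a subgroup of~$U^1(\CC_v)$; by~\eqref{eqn:H} it contains the values
of the $v$-adic pairing on~$E(K)$.

\begin{cor} \label{cor:det}
Under the hypotheses of Theorem~\ref{thm:main}, there is a
$\QQ_p$-linear map $\ell\colon W\to\QQ_p$ with
$$
   \ell(\pair{P}{Q}_v)=\pair{P}{Q}_{\NT}\qquad(P,Q\in E(K)).
$$
Consequently the $v$-adic pairing is non-degenerate modulo torsion on
$E(K)$ and on $E(K)\otimes\ZZ_p$, and its Gram determinant, formed in
the symmetric algebra of~$W$, is non-zero.
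\end{cor}

\begin{proof}
By~\eqref{eqn:H} and polarization, it is enough to find $\ell$ sending
$\pos{\Theta_v(P)}_v$ to $d\,\hhat(P)$ for all $P\in M$.  So we must
show that a relation $\prod_i\pos{\Theta_v(P_i)}_v^{c_i}=1$ with
$c_i\in\ZZ_p$ implies $\sum_i c_i\,d\,\hhat(P_i)=0$.  Choose integers
$e_i\equiv c_i\pmod{p^N}$.  Then $\prod_i\Theta_v(P_i)^{e_i}$ is a
$p^N$-th power in~$k_v$, so $p^N$ divides $\sum_i e_i\,d\,\hhat(P_i)$
by Proposition~\ref{prop:power} and Lemma~\ref{lem:deg}.  Now let
$N\to\infty$.  The remaining assertions hold because $\ell$ takes the
Gram matrix to that of the N\'eron-Tate pairing, whose determinant is
a non-zero rational number.
\end{proof}

\section{An example} \label{sec:exmp}

Let $k=\FF_5(t)$ and $v=(t)$, and take
$$
   E\colon y^2=x^3+2x+1,\qquad K=k(s),\quad s^2=t^3+2t+1 .
$$
The curve $E$ has seven points over~$\FF_5$.  Its trace of Frobenius
is thus~$-1$, and it has good ordinary reduction everywhere.  In~$K$
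the place $v$ splits and $\infty$ ramifies, so each of the three
places above them has residue field~$\FF_5$, and
Theorem~\ref{thm:main} applies.  The point $P=(t,s)$ has infinite
order, since all torsion points of~$E$ have constant coordinates.
Therefore $\Hhat_v(P)\neq1$.

On the other hand, Frobenius acts on $E[5]$ as~$-1$, so the image of
$\Aut(\kbar/K)$ in $(\ZZ/5\ZZ)^\times$ is $\{\pm1\}$.  The
surjectivity hypothesis of~\cite{pap00} is not satisfied.

\end{document}
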